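\documentclass[twocolumn,pra,showpacs]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Controlled splitting of an atomic wave packet with unequal and
uncalibrated traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two translating traps can realize any prescribed beam splitter,
the same for every bound vibrational level, even when the traps are unequal
and only roughly known. Their positions are the only controls. For the full
one-dimensional Schr\"odinger equation we prove that an error $\eta$ is
reached in a time of order $\ln^4(1/\eta)$, while the traps may differ by an
amount of order $1/\ln^2(1/\eta)$. The error can therefore be made smaller
than any power of the mismatch.
\end{abstract}

\pacs{03.75.Be, 39.20.+q, 39.25.+k, 03.65.-w}

\maketitle

Interferometry with trapped atoms promises long interrogation times and arms
of almost any shape \cite{cronin,raithel}. Optical tweezers have brought this
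prospect closer, since both coherent tunnelling \cite{kaufman} and spatial
adiabatic passage \cite{florshaim} between them have been observed. The beam
splitter remains a delicate element. Real traps are neither precisely known
nor precisely alike, and the atoms are not always in the motional ground
state.

Splitting by trap deformation has a long history \cite{hansel,andersson}, and
its sensitivity to asymmetry is well known \cite{gea,torrontegui}. Zhang,
Zhang, Chapman, and You \cite{zhang} proposed instead to translate one rigid
trap through an identical one. The atom is then split by an angle
proportional to the area between two adiabatic energy curves, divided by the
velocity. This angle changes with the vibrational level and with the depth
and shape of the traps, and an asymmetry affects the splitting in second
order. In this paper we keep the same two rigid traps and remove these
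dependences to all orders. The traps meet repeatedly, and between meetings
they make short excursions. The excursions supply a phase that Galilean
invariance makes independent of the trap and of the level, and this one exact
operation is enough to correct the others.

We first describe the model and the result. The motion is along the $z$ axis,
and with $\hbar=M=1$ the Hamiltonian is
\begin{equation}
H(t)=\frac{p^2}{2}+V_1[z-z_1(t)]+V_2[z-z_2(t)].
\label{H}
\end{equation}
Both traps are close to an even reference trap $V$, and their mismatch is
$\delta=\max_j\sup_z|V_j(z)-V(z)|$. None of the three functions is assumed
known. We are given only constants $V_0,\sigma,N,d_0,g,\Delta_\pm$ with the
following properties.

(i) $V$, $V_1$, and $V_2$ are real for real $z$, analytic for
$|{\rm Im}\,z|<\sigma$, and bounded there by $V_0e^{-|{\rm Re}\,z|/\sigma}$.

(ii) $V$ has at least $N$ bound levels $\epsilon_0<\dots<\epsilon_{N-1}$. For
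two copies of $V$ at any distance $d\ge d_0$, the lowest $2N$ levels are
bound. They form even/odd doublets $E_n^{(e)}(d)<E_n^{(o)}(d)$, which tend to
$\epsilon_n$ as $d\to\infty$. Each doublet is at least $g>0$ away from the
rest of the spectrum.

(iii) The splittings $\Delta_n=E_n^{(o)}(d_0)-E_n^{(e)}(d_0)$ obey
$0<\Delta_-\le\Delta_n\le\Delta_+$ for $n<N$.

These conditions are mild. Levels in one dimension never cross, and at large
$d$ they approach those of the separate traps. Hence any even trap obeying (i)
satisfies (ii) and (iii) for {\it all} of its bound levels, if $d_0$ is large
enough. If $V\le0$ holds $2N$ levels, we may take $d_0=0$. By continuity, one
set of constants then covers, for example, all such Gaussian traps with depth
and width in a compact range. The ratio $\Delta_+/\Delta_-$ need not be close
to one. Below, $c$, $C$, and the constants implied by $O(\cdot)$ depend only
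on the constants in (i)--(iii).

The traps start and end at rest at $z_1=-L/2$ and $z_2=L/2$. Let
$|j,n\rangle$ be the $n$th eigenstate $\phi_n^{(j)}$ of trap $j$ alone at this
position. We take these states real, with signs such that $|1,n\rangle$ and
$|2,n\rangle$ become mirror images as $\delta\to0$. Our result is the
following.

{\it For every $G\in SU(2)$ and $0<\eta<1/2$ there are a distance $L$ and
trajectories $z_{1,2}(t)$ of duration $T\le C\ln^4(1/\eta)$, the same for all
traps obeying} (i)--(iii), {\it whose propagator ${\cal U}$ satisfies}
\begin{equation}
\Big\|\,{\cal U}|j,n\rangle-e^{i\chi_n}\sum_{i=1}^2G_{ij}|i,n\rangle\Big\|
\le\eta
\label{main}
\end{equation}
{\it for $j=1,2$ and all $n<N$, provided that}
\begin{equation}
\delta\le c/\ln^2(1/\eta).
\label{window}
\end{equation}

The phase $\chi_n$ depends on the traps and the level, but it is common to
both ports. Thus a thermal atom occupying these levels is split with the same
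ratio and relative phase as a ground state atom. Equation (\ref{main})
includes all excitation and all loss to the continuum. For a given small bound
$\delta$ on the mismatch, it provides the error $\exp(-\sqrt{c/\delta})$.

The scheme is built from one elementary move. Fix a large integer $k$, which
will be of order $\ln(1/\eta)$. Set $h=C_0k$ and $u=\lambda/h$, where the
large constant $C_0$ and the small constant $\lambda$ are chosen later. Let
$\rho$ be the convolution of $k+2$ square pulses of unit area and width $h$
\cite{hormander}, so that its length is $t_r=(k+2)h$. In a {\it move}, the
trap velocity $\dot z$ is the convolution of $\rho$ with a square pulse of
height $\pm u$ and length $t_r+t_c$. The trap ramps up for a time $t_r$,
coasts at speed $u$ for a time $t_c$, and ramps down symmetrically. The ramps
do not depend on $t_c$. The velocity has $k+1$ continuous derivatives. Letting
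each derivative act on a different pulse gives
\begin{equation}
|d^l\dot z/dt^l|\le u\,(2/h)^l,\qquad 0\le l\le k+1.
\label{vel}
\end{equation}

We take $L$ to be a large multiple of $k$ and combine moves into two kinds of
segments. In a {\it pass}, the traps move symmetrically from distance $L$ to
$d_0$, rest there for a time $s=O(1)$, and retrace their paths. In an
{\it excursion}, trap $j$ makes one move outward and one move back, each with
coasting time $t_j\in[0,2\pi/u^2]$. It then rests until the fixed total time
$4t_r+4\pi/u^2$ has elapsed. Both segments last a time $O(k^2)$.

We need two facts about adiabatic following, which are proved near the end of
the paper. For $\delta\le c$, both hold with an error $O(k^42^{-k})$.

(A) At distance $L$ the $n$th doublet of $H$ is spanned by $|1,n\rangle$ and
$|2,n\rangle$. Each move of a pass carries this doublet into the $n$th doublet
at the new distance.

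(B) In an excursion, $|j,n\rangle$ evolves as if trap $j$ were alone. With
$x=z-z_j$, each ramp takes $e^{i\dot zx}\phi_n^{(j)}(x)$ at the initial
velocity to the same expression at the final velocity, up to a phase.

To this accuracy, each segment acts on the pair $|1,n\rangle,|2,n\rangle$ as a
$2\times2$ unitary matrix. We drop overall phases and write
\begin{equation}
X(\theta)=e^{i\theta\sigma_x/2},\qquad Z(\varphi)=e^{i\varphi\sigma_z/2}.
\end{equation}

Consider first an excursion. In the coordinate $x$, a single trap has the
Hamiltonian
\begin{equation}
\tilde H=\frac{p^2}{2}+V_j(x)-\dot zp
=\frac{(p-\dot z)^2}{2}+V_j(x)-\frac{\dot z^2}{2}.
\label{Ht}
\end{equation}
While the trap coasts, $e^{i\dot zx}\phi_n^{(j)}$ is an exact eigenstate, with
an energy lower by $u^2/2$ than at rest. The four ramps contribute unknown
phases, but these do not depend on $t_j$. The total time spent coasting or
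resting is also fixed. The phase of $|j,n\rangle$ is therefore $u^2t_j$ plus a
constant, and the excursion acts as
\begin{equation}
Z(\beta)Z(\varphi),\qquad \varphi=u^2(t_1-t_2).
\label{Z}
\end{equation}
The offset $\beta$ depends on the traps and on $n$, but it is the same in every
excursion. The angle $\varphi$ can be chosen freely, and it depends on neither
the traps nor $n$.

Next consider a pass. The Hamiltonian is real and the trajectory is symmetric
in time, so the matrix of the propagator between real states is symmetric. The
same is true of the unitary factor in its polar decomposition, which we take
as the matrix of the pass. We put one excursion before and one after every
pass and absorb the two factors $Z(\beta)$ into it. This defines a matrix
\begin{equation}
B_s=B_s^T\in SU(2).
\end{equation}
By choosing the coasting times we can realize any product of the $B_s$ and the
$Z(\varphi)$. We call such a product a {\it word}. The transpose of a word is
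the reversed word, so it can be realized too.

For $\delta=0$, mirror symmetry gives $\beta=0$, and a pass conserves parity.
By (A), the even and odd states then acquire only phases, and the rest at
$d_0$ adds $\Delta_ns$ to their difference. The pass is thus
$X(\Theta_n+\Delta_ns)$, where $\Theta_n$ does not depend on $s$. The angle
$\Theta_n$ is the counterpart of the area phase of Ref.~\cite{zhang}, and it is
large and unknown. For $\delta>0$, Duhamel's formula changes the propagator by
at most $2\delta$ times the duration, and the states $|j,n\rangle$ change by
$O(\delta)$. With a suitable overall sign,
\begin{equation}
B_s=X(\Theta_n+\Delta_ns)+O(\delta k^2+k^42^{-k}).
\label{B}
\end{equation}
We call a word {\it ideal} when the remainder in Eq.~(\ref{B}) is omitted.

The area phase is removed by an echo. Since
$Z(\pi)X(\Theta)Z(-\pi)=X(-\Theta)$, the word
\begin{equation}
A_0=B_sZ(\pi)B_0Z(-\pi),\qquad s=\frac{\pi}{\Delta_-+\Delta_+},
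\label{seed}
\end{equation}
is ideally $X(\Delta_ns)$. This is a crude splitter with $0<\Delta_ns<\pi$ for
every level.

To measure the quality of a word $A$, we follow it by its reverse,
\begin{equation}
F=A^TA=\begin{pmatrix}a&ir\\ ir&a^*\end{pmatrix},\qquad |a|^2+r^2=1.
\label{F}
\end{equation}
Here $r=2\,{\rm Im}(A_{11}^*A_{21})$ is the mean of $\sigma_y$ in the state
that $A$ produces from trap 1. If $r>0$, a rotation by $\arcsin|a|$ takes this
state to the $+1$ eigenstate of $\sigma_y$, which is the first column of
$X(\pi/2)$. Hence
\begin{equation}
\|A-X(\pi/2)Z(\alpha)\|\le|a|
\label{half}
\end{equation}
for some angle $\alpha$. Our task is to make $a$ small while keeping $r>0$. The
ideal word $A_0$ has $r=\sin\Delta_ns>0$ and
\begin{equation}
|a|\le a_0=\sin\Big(\frac{\pi}{2}\,
\frac{\Delta_+-\Delta_-}{\Delta_++\Delta_-}\Big)<1.
\label{a0}
\end{equation}
We improve it with two recursions, adapted from nested composite pulses in
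magnetic resonance \cite{wimperis,odedra,jones}. Both use the angle
$\gamma=\arccos(-1/4)$.

The first recursion removes the spread of the $\Delta_n$, however large. Let
$\bar F$ be the word $F$ with the angles of all its $Z$ factors negated. We
replace $A$ by $A\,Z(\gamma)\,\bar F\,Z(2\gamma)\,F$, which is five times
longer. Then $F$ becomes
\begin{equation}
F'=F\,Z(2\gamma)\,\bar F\,Z(\gamma)\,F\,Z(\gamma)\,\bar F\,Z(2\gamma)\,F.
\label{five}
\end{equation}
For ideal words $\bar F=\sigma_xF\sigma_x$. With $\xi=\arg a$ and
$F_0=|a|+ir\sigma_x$, we have $F=Z(\xi)F_0Z(\xi)$ and
$\bar F=Z(-\xi)F_0Z(-\xi)$. The inner factors $Z(\pm\xi)$ cancel in
Eq.~(\ref{five}), and the outer ones do not affect $r'$.

The off-diagonal element of $F'$ is a sum of terms containing five, three, or
one off-diagonal entries of $F_0$. The single term of the first kind has phase
$0$. The ten terms of the second kind have phases
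$0,0,\pm\gamma,\pm\gamma,\pm2\gamma,\pm2\gamma$, and the five of the third kind
have phases $0,\pm\gamma,\pm3\gamma$. Using $\cos2\gamma=-7/8$ and
$\cos3\gamma=11/16$, we obtain
\begin{eqnarray}
r'&=&r^5+\tfrac52|a|^2r^3+\tfrac{15}{8}|a|^4r>0,\nonumber\\
|a'|^2&=&1-r'^2=|a|^6\,\frac{64-33r^2+9r^4}{64}\le|a|^6.\qquad
\label{cube}
\end{eqnarray}
A number of steps fixed by $a_0$ therefore gives $|a|\le1/40$ for the ideal
word. The length of this word does not depend on $k$. By Eq.~(\ref{B}), the
actual word has
\begin{equation}
|a|\le1/20,\qquad r>0,
\label{basin}
\end{equation}
provided that $\delta k^2\le c$ and $k$ is large.

The second recursion removes what remains, including the mismatch. It uses
only the form (\ref{F}), so it applies to the actual words. We replace $A$ by
\begin{equation}
A\,Z(\varphi_4)\,F\,Z(\varphi_3)\,F\,Z(\varphi_2)\,F\,Z(\varphi_1)\,F,
\label{nine}
\end{equation}
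with
$(\varphi_1,\dots,\varphi_4)=(0,\,2\gamma,\,2\gamma-\pi,\,\gamma-\pi)$. The new
matrix $F'$ is a product of nine factors $F$ separated by
$Z(\varphi_1),\dots,Z(\varphi_8)$, where $\varphi_{9-l}=\varphi_l$. This
symmetry gives $\sum_{l=1}^8(-1)^l\varphi_l=0$.

Every term of $a'=F'_{11}$ contains an odd number of diagonal entries of $F$.
Consider the term whose only diagonal entry comes from the $m$th factor. It
equals $r^8ae^{i\psi_m}$ for odd $m$ and $r^8a^*e^{i\psi_m}$ for even $m$,
where $\psi_m=\sum_{l<m}(-1)^l\varphi_l$. For our angles,
\begin{equation}
(\psi_1,\dots,\psi_9)=(0,0,2\gamma,\pi,\gamma,\pi,2\gamma,0,0).
\end{equation}
The even terms cancel in pairs. The odd terms add up to
$r^8ae^{i\gamma}(4\cos\gamma+1)=0$. Counting the remaining terms, we find
\begin{eqnarray}
|a'|&\le&84|a|^3r^6+126|a|^5r^4+36|a|^7r^2+|a|^9\nonumber\\
&\le&84|a|^3(r^2+|a|^2)^3=84|a|^3.
\end{eqnarray}
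On the connected set $|a|\le1/10$, $r>0$, this bound keeps $r'$ away from
zero. Since $r'=1$ at $a=0$, we have $r'>0$ throughout the set. Also
$|10a'|\le|10a|^3$. Starting from Eq.~(\ref{basin}), $\lceil\log_3k\rceil$
steps give $|a|\le2^{-k}$. Each step multiplies the length by nine, so the
final word has $O(k^2)$ passes.

The unknown angle $\alpha$ in Eq.~(\ref{half}) is still present. It drops out
of the combination $A\,Z(\theta)\,A^TA\,A^T$. Indeed, for
$A=X(\pi/2)Z(\alpha)$ the identity $Z(\alpha)X(\pi)Z(\alpha)=X(\pi)$ gives
first $A^TA=X(\pi)$, and then
\begin{eqnarray}
A\,Z(\theta)\,A^TA\,A^T&=&X(\pi/2)Z(\theta)X(3\pi/2)\nonumber\\
&=&-e^{i\theta\sigma_y/2}.
\label{gate}
\end{eqnarray}
For the actual word the error in Eq.~(\ref{gate}) is at most $4|a|$. One more
$Z$ factor on each side yields any $G\in SU(2)$, by Euler's decomposition.

The whole sequence has $O(k^2)$ segments, so $T=O(k^4)$. Errors of successive
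unitary steps add at most linearly, and those in (A) and (B) sum to
$O(k^62^{-k})$. Taking $k$ to be a large multiple of $\ln(1/\eta)$ gives
Eq.~(\ref{main}), and the condition $\delta k^2\le c$ becomes
Eq.~(\ref{window}). The traps never travel farther than $O(k)$ from the
origin.

It is useful to compare this result with earlier splitters. The single
crossing of Ref.~\cite{zhang}, like the approach and separation of
Ref.~\cite{mompart}, must be timed for one level of one known trap. Shortcuts
to adiabaticity \cite{torrontegui} reduce the effect of asymmetry by splitting
quickly, but they engineer the potential for a particular initial state, as
does the optimal control of Ref.~\cite{raithel}. The closest work is that of
Nemirovsky {\it et al.} \cite{nemirovsky}. They ramp the relative depth of the
tweezers and obtain a balanced splitting of many vibrational levels at once,
supported by numerical simulations. Their two output traps are taken to be
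equal.

The adiabatic schemes of Refs.~\cite{zhang,mompart,nemirovsky} do not cancel a
mismatch, which in general enters their propagators at first order. An error
$\eta$ then requires $\delta=O(\eta)$, or $\delta=O(\sqrt\eta)$ if only the
populations matter and the linear term vanishes. Equation (\ref{window})
replaces these powers by an inverse squared logarithm. It does so for any
splitting ratio and phase, for both input ports, and without control of the
depths.

The two-level algebra has its own history. Equations (\ref{five}) and
(\ref{nine}) correspond to the F$_1$ pulse \cite{wimperis} and the ASBO-9 pulse
\cite{odedra}, whose nesting was analyzed by Jones \cite{jones}. Relations
between composite $\pi$, $\pi/2$, and variable rotations were used in
Refs.~\cite{levitt,torosov}. Recent universal $\pi/2$ sequences \cite{tonchev}
stabilize the populations through fifth order. Such constructions presuppose a
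closed two-level system and exact phase shifts, which a driving field supplies
but tunnelling does not. The kinematic phase of a transported atom is also
familiar \cite{briegel}. What we add is its use as an exact phase shifter,
Eq.~(\ref{Z}), the echo (\ref{seed}) that makes all levels usable together,
and the uniform bound (\ref{main}) for the full Hamiltonian.

As an example, take the Gaussian trap
$V=-\omega^2\sigma^2e^{-z^2/(2\sigma^2)}$ with depth $20\omega$, and let the
traps merge completely, so that $d_0=0$. First-order perturbation theory in the
quartic term gives the estimate
\begin{equation}
\Delta_n\approx\sqrt2\,\omega-\frac{3(2n+1)}{8\sigma^2}.
\end{equation}
For the five lowest levels, and a common laser power uncertain by $\pm10\%$,
these values lie within $\pm12\%$ of a central value. Equation (\ref{a0}) then
gives $a_0<0.19$.

For equal traps the first recursion suffices. The population that the word $A$
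leaves in either trap differs from $1/2$ by at most $|a|/2$. Apart from
nonadiabatic errors, Eq.~(\ref{cube}) bounds this deviation by $0.1$,
$4\times10^{-3}$, and $2\times10^{-7}$ for words of $2$, $10$, and $50$ passes.
In ordinary units the phase in Eq.~(\ref{Z}) is $Mu^2(t_1-t_2)/\hbar$. For
$^{87}$Rb at $u=1$~mm/s, a phase $\pi$ takes $t_1-t_2=2.3$~ms, or
$2.3$~$\mu$m of extra travel. These figures are analytic estimates, and we
have not simulated the dynamics.

We now prove (A) and (B). We use the superadiabatic iteration
\cite{berry,nenciu}, with estimates suited to Eq.~(\ref{vel}). Let $H(t)$ be
self-adjoint on a fixed domain, and let $P(t)$ project on an isolated group of
its levels. For an operator function $Y$, define at each time the norm of its
Taylor polynomial,
\begin{equation}
|Y|_m=\sum_{l=0}^m\frac{h^l}{l!}\,\|Y^{(l)}(t)\|.
\end{equation}
By the Leibniz rule this norm is submultiplicative. It also obeys
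$|\dot Y|_{m-1}\le(m/h)|Y|_m$. Suppose that at each $t$ the levels are enclosed
by a contour $\Gamma$ of bounded length, on which
\begin{equation}
|(H-\zeta)^{-1}|_{k+1}\le\Lambda
\label{hyp}
\end{equation}
with $\Lambda$ independent of $k$.

Starting from $K_0=0$, let $P_q$ be the spectral projector of $H-K_q$ inside
$\Gamma$, and set $K_{q+1}=i[\dot P_q,P_q]$. Put $m=k+1-q$, and assume
inductively that $|K_q|_m$ and $|K_{q-1}|_m$ are at most $1/(2\Lambda)$. The
Neumann series bounds both resolvents by $2\Lambda$. Contour integration and
the resolvent identity then give
\begin{equation}
|P_q|_m\le C,\qquad|P_q-P_{q-1}|_m\le C|K_q-K_{q-1}|_m.
\end{equation}
Taking one derivative, we obtain, with a new constant,
\begin{eqnarray}
|K_{q+1}|_{m-1}&\le&Ck/h,\nonumber\\
|K_{q+1}-K_q|_{m-1}&\le&(Ck/h)\,|K_q-K_{q-1}|_m.
\end{eqnarray}
The first bound also holds for $q=0$. For $h=C_0k$ with $C_0$ large, the
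induction continues up to $q=k$. It yields
$\|K_{k+1}-K_k\|\le2^{-k}$ and $\|P_k-P\|\le1/4$.

Since $P_k$ commutes with $H-K_k$, and since $[K_{k+1},P_k]=i\dot P_k$, we have
\begin{equation}
i\dot P_k-[H,P_k]=[K_{k+1}-K_k,P_k].
\end{equation}
A solution that starts in the range of $P_k$ is therefore within $2^{1-k}t$ of
that range after a time $t$. Whenever the first $k$ derivatives of $H$ vanish,
$K_k=0$ and $P_k=P$.

For a pass, we apply this to Eq.~(\ref{H}). By (ii) and $\delta\le c$, we can
keep $\Gamma$ at least $g/3$ away from the spectrum. By Eq.~(\ref{vel}), the
nonconstant part of the Taylor polynomial of $z_j$ has norm at most
$4uh=4\lambda$. Cauchy's estimate bounds the $l$th derivative of $V_j$ by
$l!\,V_0/\sigma^l$, so the nonconstant part for $H$ has norm $O(\lambda)$. For
small $\lambda$ the Neumann series gives Eq.~(\ref{hyp}) with $\Lambda=6/g$.
This choice of $\lambda$ does not depend on $C_0$. Each move therefore
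preserves the doublet up to $O(k^22^{-k})$.

It remains to identify the doublet at distance $L$. A bound state obeys
$\phi=-(p^2/2-\epsilon)^{-1}V_j\phi$, and here $\epsilon\le-g/2$. With (i),
this shows that the $\phi_n^{(j)}$ decay exponentially at a uniform rate. The
states $|j,n\rangle$ are thus orthonormal eigenvectors of $H$ up to
$O(e^{-\mu L})$, for a fixed $\mu>0$, with energies within $\delta$ of
$\epsilon_n$. By the gap, they span one doublet to the same accuracy. It is the
$n$th one. Indeed, for $\delta=0$ the same trial states put two levels within
$g/8$ of $\epsilon_n$ at all $d$ beyond a fixed distance, and the gap prevents
their label from changing as $d\to\infty$. Choosing $L$ so that
$e^{-\mu L}\le2^{-k}$ proves (A).

For an excursion, we apply the iteration to Eq.~(\ref{Ht}), with $\Gamma$ a
circle of radius $g/2$ about $\epsilon_n$. To control the tails of the wave
function we use the submultiplicative norm $\max(\|Y\|,\|wYw^{-1}\|)$, where
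$w=\exp(\mu\sqrt{1+x^2})$ \cite{combes}. Conjugation by $w$ changes $p^2/2$ by
a first-order operator with coefficients $O(\mu)$. For small $\mu$, the
resolvent $R$ of the trap at rest and the product $pR$ are therefore bounded on
$\Gamma$ in this norm. Equation (\ref{vel}) gives $|\dot z|_{k+1}\le e^2u$, so
the Neumann series in $\dot zp$ establishes Eq.~(\ref{hyp}) for large $k$. At
both ends of a ramp $P_k=P$, and $P$ projects on $e^{i\dot zx}\phi_n^{(j)}$.
This proves the statement about ramps in (B).

Throughout the excursion, the single-trap solution stays within $O(k^22^{-k})$
of a multiple of $P_k\phi_n^{(j)}$. This vector satisfies
$\|P_k\phi_n^{(j)}\|\ge1/2$ and $\|wP_k\phi_n^{(j)}\|\le C$. The other trap is
always at least a distance $L$ away. Taking $\mu\le1/\sigma$, we see that its
potential acting on the solution has norm $O(e^{-\mu L}+k^22^{-k})$. Duhamel's
formula over a time $O(k^2)$ gives the rest of (B), and completes the proof of
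Eq.~(\ref{main}).

The result has definite limits. The trap shapes must stay constant during the
sequence, and the trajectories and the atomic mass must be accurate, since they
fix $\varphi$. Interactions, external forces, and transverse motion are not
included. The tolerated mismatch still shrinks as $\eta\to0$, although only
logarithmically, so we have not shown that a fixed nonzero mismatch allows an
arbitrarily small error. We have not optimized the constants or the powers of
the logarithm. The sequence is also longer than a single crossing, and only the
first steps of the recursions are likely to be practical.

In conclusion, two rigid translating traps suffice for an arbitrary beam
splitter that acts alike on all bound levels and needs no calibration beyond
rough bounds on the traps. An echo cancels the area phase of each encounter,
and the kinematic phase of a coasting trap serves as the exact reference for
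cancelling the remaining errors. Thermal motion, uncertain depth and shape, and
unequal traps are thereby compensated together, with an error that is smaller
than any power of the mismatch.

\end{document}
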